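# Bounds on Mass and Width of Chiral Scalar and Axial-Vector Mesons in Heavy-Light Quark System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral partners $X_B,X_D,X_{B^*},X_{D^*}$ of the ground-state heavy-light mesons share one mass splitting $\Delta m$ and one pion coupling $h$. Symmetry fixes neither, and the Adler–Weisberger sum rule limits only $h$. In the heavy quark, chiral and large-$N_c$ limits, and assuming unsubtracted dispersion relations, we derive a commutation relation between the pion coupling and the heavy quark momentum. It gives a sum rule for the splitting and the bound
$$h^2\Delta m\le (1+h)\sqrt{(1-h^2)/3}\;\mu_\pi\le \tfrac34\mu_\pi ,$$
up to an ultraviolet remainder, where $\mu_\pi^2$ is the kinetic parameter of the ground state. For standard inputs a spin-dependent version is stronger than the Adler–Weisberger bound whenever $\Delta m>0.19$ GeV. Independently of the remainder, the Goldberger–Treiman value $h=1$ is possible only for $\Delta m=0$.

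## 1. Introduction

The mesons $M=B,B^*,D,D^*$ are accompanied by scalar and axial-vector mesons $X_M$, whose light degrees of freedom have $j^P=\frac12^+$. These have long been interpreted as chiral partners of $M$ [1]. Ishida and Ishida [2] showed with a linear chiral Lagrangian that the four splittings $\Delta m=m_{X_M}-m_M$ coincide, and that all four widths equal
$$
\Gamma(\Delta m)=\frac{3}{8\pi}\sqrt{(\Delta m)^2-m_\pi^2}\,\Big(\frac{h\,\Delta m}{f_\pi}\Big)^2,\qquad h=|1-2kf_\pi| , \tag{1.1}
$$
with $f_\pi=93$ MeV. Their model leaves both $\Delta m$ and the derivative coupling $k$ undetermined.

The pure Yukawa coupling gives the Goldberger–Treiman value $h=1$. This is also the reference value of later work on chiral doubling [3]. Beane [4] obtained it from Weinberg's chiral algebra [5], supplemented by a further superconvergence assumption. The subject has been revived by the observation of the $B_{s0}^*(5700)$ [6].

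The universality itself follows from heavy quark symmetry (HQS), while broken chiral symmetry alone determines neither $\Delta m$ nor $h$ [7]. The strongest model-independent restriction known to us is the Adler–Weisberger (AW) bound of Chow and Pirjol [8],
$$
g^2+d^2+h^2\le1 . \tag{1.2}
$$
Here $g$ is the $B^*B\pi$ coupling, and $d^2=0.07\pm0.01$ is the contribution of the $\frac32^+$ doublet. This bound does not involve $\Delta m$. It admits the Goldberger–Treiman solution, with $g=d=0$, at any splitting.

In this paper we show that $\Delta m$ and $h$ restrict each other. We apply Weinberg's method to pion production by the heavy quark momentum operator, in the manner of the production sum rules of Fubini, Furlan and Rossetti [9]. We then use the known heavy quark sum rules for $\mu_\pi^2$ and $\mu_G^2$ [10]. To our knowledge the resulting relation (2.5), the sum rules (3.7) and (B.6), and the bounds of §4 are new.

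## 2. Constraints on One Pion Emission from Heavy Quark Momentum

We take $m_Q\to\infty$, $m_\pi\to0$ and $N_c\to\infty$. The heavy mesons are then narrow isodoublets, and amplitudes are sums of tree graphs. We use three Hermitian matrices on the space of these mesons. None of them acts on the heavy quark spin or depends on the heavy flavor.

The first is the diagonal matrix $H$ of excitation energies $E_a$, with $H|M\rangle=0$.

The second is Weinberg's axial coupling matrix. Let $\mathbf n$ be a unit vector and $n^\mu=(1,\mathbf n)$. Take the matrix element of the axial current from $b$ to $a$ at momentum transfer $(E_b-E_a)n^\mu$, remove the pion pole, and contract with $n_\mu$. The result is $\frac12\tau^\alpha A_{ab}(\mathbf n)$. The amplitude for emitting a pion along $\mathbf n$ is
$$
\mathcal M(b\to a\,\pi^\alpha)=i\omega\,\frac{\tau^\alpha}{2f_\pi}A_{ab}(\mathbf n),\qquad \omega=E_b-E_a . \tag{2.1}
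$$
We write $A=A(\hat{\mathbf z})$, which conserves $J_z$. With $h=|\langle X_M|A|M\rangle|$, Eq. (2.1) reproduces Eq. (1.1) at $m_\pi=0$.

The third is the momentum $P_j$ of the light degrees of freedom. It is defined through the momentum density of the static quark, $O_j=-\frac i2\bar Q\overleftrightarrow D_jQ$:
$$
\langle a,\mathbf p'|O_j(0)|b,\mathbf p\rangle=\tfrac12(p+p')_j\,\delta_{ab}-(P_j)_{ab}. \tag{2.2}
$$
Here $\mathbf p,\mathbf p'$ are residual momenta, and states are normalized nonrelativistically. Being a polar vector, $P_j$ has no diagonal elements.

Let $|M\!\uparrow\rangle$ be the ground state with light spin up. Then $P_z|M\!\uparrow\rangle$ has a $\frac12^+$ part and a $\frac32^+$ part. By the sum rules of Ref. [10], their squared norms are
$$
\kappa_{1/2}^2=\frac{\mu_\pi^2-\mu_G^2}{9},\qquad \kappa_{3/2}^2=\frac{2\mu_\pi^2+\mu_G^2}{9}. \tag{2.3}
$$
We treat these as finite for now and return to their ultraviolet cutoff in §4.

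We make three assumptions.

1. The isospin-odd forward pion amplitude obeys the usual unsubtracted dispersion relation.
2. The amplitude $\langle a\,\pi|O_j(0)|b\rangle$ vanishes at infinite pion energy.
3. The sums over mesons used below converge absolutely, and nothing is lost at infinite spin. Precisely, the spin-$J$ quantities in Eqs. (3.2) and (3.5), and their analogs in Appendix B, grow more slowly than $J$.

For isodoublets, assumption 1 gives the AW relation in the known form [4, 5]
$$
A(\mathbf n)^2=1 . \tag{2.4}
$$
Thus $A$ is unitary, and Eq. (1.2) states that $A|M\rangle$ is a unit vector.

Assumption 2 and the soft pion theorem give, as derived in Appendix A,
$$
[P_j,A(\mathbf n)]=n_j\,[H,A(\mathbf n)] . \tag{2.5}
$$
With $P_\pm=P_x\pm iP_y$ this reads
$$
[P_z-H,A]=0,\qquad [P_\pm,A]=0 . \tag{2.6}
$$

Equation (2.6) is also what canonical null-plane quantization suggests. There $A$ is the axial charge on the plane $t=z$ [11], and it is built from light quark fields alone. The covariant derivatives of the heavy quark along that plane contain no light quark field. This argument is formal, and serves only to motivate assumption 2.

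One consequence is immediate. For two mesons with the same $J_z$, Eq. (2.6) gives
$$
(E_a-E_b)A_{ab}=\langle a|P_zA|b\rangle-\langle a|AP_z|b\rangle . \tag{2.7}
$$
The vector $P_z|a\rangle$ is orthogonal to $|a\rangle$. The part of $A|b\rangle$ orthogonal to $|a\rangle$ has norm $\sqrt{1-|A_{ab}|^2}$. The same holds with $a$ and $b$ exchanged. With $\sigma_a=\|P_z|a\rangle\|$, the Schwarz inequality therefore yields
$$
|E_a-E_b|\,|A_{ab}|\le(\sigma_a+\sigma_b)\sqrt{1-|A_{ab}|^2}. \tag{2.8}
$$
This holds for chiral partners of any spin, but it needs the kinetic energy of both. We next eliminate that of the excited state.

## 3. Sum Rule for the Splitting in $B$ and $D$ Systems

We start from the spinless $B$ meson and decompose $A|B\rangle$ by total spin:
$$
A|B\rangle=\sum_{J\ge0}|\chi_J,0\rangle . \tag{3.1}
$$
The component of spin $J$ has parity $(-1)^J$. We complete it to a rotational multiplet $|\chi_J,m\rangle$ and define
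$$
s_J=\langle\chi_J,0|\chi_J,0\rangle,\qquad w_J=\langle\chi_J,0|H|\chi_J,0\rangle . \tag{3.2}
$$
By Eq. (2.4), $\sum_Js_J=1$. If the $\frac12^+$ doublets have splittings $\Delta m_n$ and couplings $h_n$, then
$$
s_0=\sum_nh_n^2\equiv\bar h^2,\qquad w_0=\sum_nh_n^2\,\Delta m_n .
$$

Since $H|B\rangle=0$, Eq. (2.6) gives
$$
(P_z-H)A|B\rangle=AP_z|B\rangle,\qquad P_+A|B\rangle=AP_+|B\rangle . \tag{3.3}
$$
By parity, $P_j$ connects $\chi_J$ only with $\chi_{J\pm1}$. For multiplets of spins $j$ and $j+1$, the Wigner–Eckart theorem leaves one constant $\gamma_j$:
$$
\begin{aligned}
\langle j+1,m|P_z|j,m\rangle&=\gamma_j\sqrt{(j+1)^2-m^2},\\
\langle j+1,m+1|P_+|j,m\rangle&=-\gamma_j\sqrt{(j+m+1)(j+m+2)},\\
\langle j,m+1|P_+|j+1,m\rangle&=\gamma_j^*\sqrt{(j-m)(j-m+1)} .
\end{aligned}\tag{3.4}
$$

We project Eqs. (3.3) on $\chi_J$ and take real parts. Writing $\gamma_J$ now for its real part, and setting
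$$
Z_J=\mathrm{Re}\langle\chi_J,0|AP_z|B\rangle,\qquad U_J=\mathrm{Re}\langle\chi_J,1|AP_+|B\rangle , \tag{3.5}
$$
we obtain
$$
\begin{aligned}
J\gamma_{J-1}+(J+1)\gamma_J&=w_J+Z_J &&(J\ge0),\\
\gamma_J-\gamma_{J-1}&=U_J/\sqrt{J(J+1)} &&(J\ge1).
\end{aligned}\tag{3.6}
$$

Together these give
$$(2J+1)\gamma_J=w_J+Z_J+\sqrt{J/(J+1)}\,U_J ,$$
so $\gamma_J\to0$ by assumption 3. For finite $\mu_\pi$ the quantities $Z_J$ and $U_J$ are automatically bounded. The condition on $w_J$ only requires high partial waves to die out. Indeed, in terms of the $I=\frac12$ partial wave $t_J$ of $\pi B$ scattering,
$$\frac{w_J}{2J+1}=\frac{16f_\pi^2}{3}\int \frac{d\omega}{\omega^{2}}\,\mathrm{Im}\,t_J(\omega).$$

The first of Eqs. (3.6) at $J=0$ reads $w_0=\gamma_0-Z_0$. Summing the second over $J$ determines $\gamma_0$. The result is the sum rule
$$
\sum_nh_n^2\,\Delta m_n=-\mathrm{Re}\Big[\langle\chi_0,0|AP_z|B\rangle+\sum_{J\ge1}\frac{\langle\chi_J,1|AP_+|B\rangle}{\sqrt{J(J+1)}}\Big]. \tag{3.7}
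$$
The excitation energies have disappeared from the right-hand side, and the momentum acts only on the ground state. By HQS the same equation holds for $D$, and its left-hand side is common to the scalar and axial-vector partners.

## 4. Bounds on Scalar and Axial-Vector Mesons

For the spinless meson, $\|P_z|B\rangle\|^2=\mu_\pi^2/3$ and $\|P_+|B\rangle\|^2=2\mu_\pi^2/3$.

Consider the first term of Eq. (3.7). The vector $A|\chi_0,0\rangle$ has norm $\bar h$, and its overlap with $|B\rangle$ is $\bar h^2$. Only its part orthogonal to $|B\rangle$ contributes, and that part has norm $\bar h\sqrt{1-\bar h^2}$.

In the second term, the vector $\sum_{J\ge1}|\chi_J,1\rangle/\sqrt{J(J+1)}$ has squared norm at most $(1-\bar h^2)/2$. The Schwarz inequality then gives
$$
\sum_nh_n^2\,\Delta m_n\le\frac{\mu_\pi}{\sqrt3}(1+\bar h)\sqrt{1-\bar h^2}\le\frac34\mu_\pi , \tag{4.1}
$$
where the maximum is at $\bar h=\frac12$.

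Resolving the light spin gives a second bound, derived in Appendix B:
$$
\sum_nh_n^2\,\Delta m_n\le C_1\,\bar h\sqrt{1-\bar h^2}+C_2\sqrt{1-g^2-d^2-\bar h^2}, \tag{4.2}
$$
$$
C_1=\sqrt{4\kappa_{1/2}^2+\tfrac14\kappa_{3/2}^2},\qquad C_2=\kappa_{3/2}+\sqrt{\kappa_{1/2}^2+\tfrac14\kappa_{3/2}^2}.
$$

Now let $X_M$ be the lightest $\frac12^+$ doublet. The left-hand sides of Eqs. (4.1) and (4.2) are at least $\bar h^2\Delta m$. The $\bar h$-dependent bounds, divided by $\bar h^2$, decrease with $\bar h$, and $h\le\bar h$. Hence
$$
\boxed{\;h^2\Delta m\le\frac{\mu_\pi}{\sqrt3}(1+h)\sqrt{1-h^2}\;} \tag{4.3}
$$
$$
\boxed{\;h^2\Delta m\le C_1\,h\sqrt{1-h^2}+C_2\sqrt{1-g^2-d^2-h^2}\;} \tag{4.4}
$$
The AW bound (1.2) is merely the condition that the last square root be real.

Equations (4.3) and (4.4) limit the splitting at given coupling, and they limit the universal width at given splitting. In particular,
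$$
\Gamma(\Delta m)\le\frac{9\mu_\pi}{32\pi f_\pi^2}(\Delta m)^2 , \tag{4.5}
$$
whereas Eq. (1.2) allows growth as $(\Delta m)^3$.

A third bound connects the width with the universality of the splitting. Let $\kappa'_{1/2},\kappa'_{3/2}$ be the quantities (2.3) for $X_M$. Appendix B shows that
$$
h\,\Delta m\le C_1\sqrt{1-h^2}+\tfrac32\kappa'_{3/2}\sqrt{1-g^2-d^2-h^2}. \tag{4.6}
$$
Apart from radiative corrections, the $1/m_Q$ mass shifts in a $j=\frac12$ doublet are $(\mu_\pi^2-\mu_G^2)/2m_Q$ for spin 0 and $(\mu_\pi^2+\frac13\mu_G^2)/2m_Q$ for spin 1. The four splittings of Ref. [2] therefore remain equal through order $1/m_Q$ exactly when $\kappa'_j=\kappa_j$. The strange splittings of 349, 347 and 332 MeV [6] suggest that this is a fair approximation. A coupling that violates Eq. (4.6) with $\kappa'_j=\kappa_j$ forces a violation of universality.

**Ultraviolet remainder.** In QCD the norms (2.3) diverge through hard gluon emission. They are defined by keeping only states with excitation energy below a scale $\mu$ [10].

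The sum rules (3.7) and (B.6) do not use these norms. We insert a complete set of mesons next to $P_j$ and apply the Schwarz inequality only to those below $\mu$. This cut respects rotations and parity, so the estimates above go through unchanged. Each bound, including Eq. (2.8), then holds with parameters defined at $\mu$ and with a term $|R(\mu)|$ added to its right-hand side. Here $R$ is the contribution of the higher states to the corresponding sum rule, and in Eq. (4.5) it carries the obvious prefactor.

By assumption 3, $R\to0$ as $\mu\to\infty$. Moreover $R=0$ identically if $A$ maps the mesons below $\mu$ among themselves. The bounds are therefore exact for every finite chiral multiplet lying below $\mu$.

In general we have no rigorous estimate of $R$ at finite $\mu$. We expect it to be small, because in massless perturbation theory $A$ is a conserved charge and both sides of Eq. (3.7) vanish.

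**Results free of the remainder.** Suppose the two doublets saturate the AW relation, so that $g^2+h^2=1$ with $h>0$. With a suitable phase, and by Eq. (2.4),
$$
A|M\!\uparrow\rangle=g|M\!\uparrow\rangle+h|X_M\!\uparrow\rangle,\qquad A|X_M\!\uparrow\rangle=h|M\!\uparrow\rangle-g|X_M\!\uparrow\rangle .
$$
Equation (2.7) then contains no infinite sum, and it gives $h\,\Delta m=2g\langle X_M\!\uparrow|P_z|M\!\uparrow\rangle$. For any $\mu>\Delta m$ it follows that
$$
\Delta m\le\frac{2|g|}{3h}\sqrt{\mu_\pi^2-\mu_G^2}. \tag{4.7}
$$
In particular, **$h=1$ implies $\Delta m=0$.** Under our assumptions, neither the pure Yukawa model of Ref. [2] nor the solution $g=0$, $h=1$ of Ref. [4] can be exact for split partners.

**Sharpness.** Let Pauli matrices $\rho_i$ act on $(M,X_M)$ and $\sigma_j$ on the light spin, and put
$$
A(\mathbf n)=h\rho_1+g\rho_3\,\boldsymbol\sigma\!\cdot\!\mathbf n,\qquad H=\tfrac12\Delta m(1-\rho_3),\qquad P_j=\kappa\,\rho_1\sigma_j .
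$$
These satisfy Eqs. (2.4) and (2.5) when $g^2+h^2=1$ and $h\,\Delta m=2g\kappa$. They have $\kappa_{1/2}=\kappa$ and $\kappa_{3/2}=0$.

This solution attains Eqs. (2.8), (4.4), (4.6) and (4.7) for every $0<h<1$, and it attains Eq. (4.3) asymptotically as $h\to1$. We do not claim optimality at the physical ratio $\kappa_{3/2}/\kappa_{1/2}$.

**Numerical values.** For illustration we set $R=0$ at $\mu=1$ GeV. We take $\mu_\pi^2=0.45\ \mathrm{GeV}^2$ and $\mu_G^2=0.35\ \mathrm{GeV}^2$ [12], $g=0.49$ [13], and $d^2=0.07$ [8]. Then $C_1=0.281$ GeV and $C_2=0.587$ GeV, and the AW bound is $h^2\le0.69$.

*Table I. Largest allowed $\Delta m$, in GeV. The AW bound sets no limit in any column.*

| $h^2$ | 0.69 | 0.65 | 0.60 | 0.55 | 0.50 |
|---|---|---|---|---|---|
| Eq. (4.3) | 0.57 | 0.64 | 0.72 | 0.82 | 0.94 |
| Eq. (4.4) | 0.19 | 0.39 | 0.52 | 0.65 | 0.79 |
| Eq. (4.6), $\kappa'_j=\kappa_j$ | 0.19 | 0.35 | 0.45 | 0.54 | 0.63 |

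The AW limit cannot be reached once $\Delta m>0.19$ GeV, and a closed two-doublet multiplet requires $\Delta m\le0.12$ GeV by Eq. (4.7). Both values lie below the splittings 0.24–0.29 GeV quoted in Ref. [2] and the 0.385 GeV used in Ref. [14].

At $\Delta m=0.4$ GeV, Eq. (4.4) gives $h^2\le0.65$ and Eq. (4.6) gives $h^2\le0.63$. The former confines $k$ in Eq. (1.1) to between about 1.1 and 9.7 GeV$^{-1}$. The lattice value $h=0.84(3)(2)$ [14] lies about one standard deviation above this limit.

## 5. Concluding Remarks

The mass splitting and the pion coupling of the heavy-light chiral partners are not independent. They obey the sum rules (3.7) and (B.6), and hence the bounds (4.3), (4.4) and (4.6). These limit the splitting from above and replace the AW limit on the universal width by a stronger, mass-dependent one. A pair of split partners can never form a closed multiplet with the Goldberger–Treiman coupling.

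The results are upper bounds and do not predict $\Delta m$ or $h$. Near $\Delta m=0.4$ GeV they lower the allowed width by 6–10% relative to the AW bound, and the gain increases with $\Delta m$.

They refer to the narrow-width coupling of Eq. (1.1), whereas the physical non-strange partners are broad. We have not estimated the corrections in $1/N_c$, $1/m_Q$ and $m_\pi$, and the numerical values also neglect $R$. Static-quark lattice calculations at several values of $N_c$ could test the bounds directly.

## Appendix A. Derivation of the Commutation Relation from the Soft Pion Theorem

Take $a$ and $b$ with zero residual momentum, and write
$$
\langle a,\mathbf 0;\pi^\alpha(\omega\mathbf n)|O_j(0)|b,\mathbf 0\rangle=i\omega\,\frac{\tau^\alpha}{2f_\pi}N_j(\omega). \tag{A.1}
$$
At fixed $\mathbf n$ the only variable is $\omega$. For $N_c\to\infty$ the function $N_j$ is meromorphic. Its poles come from a heavy meson $c$ propagating between $O_j$ and the pion vertex. With $\mathbf q=\omega\mathbf n$ evaluated at the pole, Eq. (2.1) gives the pole terms
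$$
\frac{A_{ac}(\mathbf n)\,\langle c,\mathbf q|O_j|b,\mathbf 0\rangle}{\omega-(E_c-E_a)},\qquad
-\frac{\langle a,\mathbf 0|O_j|c,-\mathbf q\rangle\,A_{cb}(\mathbf n)}{\omega-(E_b-E_c)} . \tag{A.2}
$$

The point $\omega=0$ needs separate attention. The soft pion theorem expresses the amplitude there as an equal-time commutator plus emission from the external legs. The commutator vanishes, because $O_j$ is chirally invariant. The emission terms are those of Eq. (A.2) in which $c$ is degenerate with $a$ or $b$. Thus Eq. (A.2) lists all poles of $N_j$.

By assumption 2, $\omega N_j\to0$ on a sequence of large circles, so the residues add up to zero. Using Eq. (2.2), the two families of residues sum to
$$
\tfrac12n_j(E_b-E_a)A_{ab}-(AP_j)_{ab}\qquad\text{and}\qquad \tfrac12n_j(E_b-E_a)A_{ab}+(P_jA)_{ab},
$$
where $A$ stands for $A(\mathbf n)$. Setting their total to zero gives $[P_j,A]_{ab}=n_j(E_a-E_b)A_{ab}$, which is Eq. (2.5).

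## Appendix B. Derivation of the Spin-Dependent Bounds

We omit the heavy quark spin and expand in the light spin $j=\ell+\frac12$:
$$
A|M\!\uparrow\rangle=\sum_{\ell\ge0}\big(|e_\ell,\tfrac12\rangle+|f_\ell,\tfrac12\rangle\big),\qquad
A|M\!\downarrow\rangle=\sum_{\ell\ge0}\big(|e_\ell,-\tfrac12\rangle-|f_\ell,-\tfrac12\rangle\big). \tag{B.1}
$$
The multiplet $e_\ell$ is reached with pion orbital momentum $\ell$ and has parity $(-1)^\ell$. The multiplet $f_\ell$ is reached with $\ell+1$ and has the opposite parity. The signs in the second equation follow from
$$\langle L0;\tfrac12,-\tfrac12|j,-\tfrac12\rangle=\pm\langle L0;\tfrac12,\tfrac12|j,\tfrac12\rangle\qquad\text{for }j=L\pm\tfrac12 .$$

We have $\|e_0\|^2=\bar h^2$, $\|f_0\|^2\ge g^2$ and $\|f_1\|^2\ge d^2$. Hence
$$
\sum_{\ell\ge1}\|e_\ell\|^2\le r^2\equiv1-g^2-d^2-\bar h^2 . \tag{B.2}
$$

By parity, $P_j$ connects $e_\ell$ only with $e_{\ell\pm1}$ and $f_\ell$. We define, with $a_{-1}=0$,
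$$
a_\ell=\mathrm{Re}\langle e_{\ell+1},\tfrac12|P_z|e_\ell,\tfrac12\rangle,\quad
c_\ell=2\,\mathrm{Re}\langle e_\ell,\tfrac12|P_z|f_\ell,\tfrac12\rangle,\quad
w^e_\ell=\langle e_\ell,\tfrac12|H|e_\ell,\tfrac12\rangle .
$$
Between multiplets of equal spin, $P_z$ and $P_+$ have elements proportional to $m$ and $\sqrt{(j-m)(j+m+1)}$. Using this and Eq. (3.4), we project Eq. (2.6) on $e_\ell$:
$$
\begin{aligned}
a_{\ell-1}+a_\ell+\tfrac12c_\ell-w_\ell^e&=z_\ell, & z_\ell&=\mathrm{Re}\langle e_\ell,\tfrac12|AP_z|M\!\uparrow\rangle,\\
a_\ell-a_{\ell-1}-(\ell+1)c_\ell&=v_\ell, & v_\ell&=\mathrm{Re}\langle e_\ell,\tfrac12|AP_+|M\!\downarrow\rangle,\\
\frac{a_\ell}{\ell+2}-\frac{a_{\ell-1}}{\ell}+c_\ell&=\frac{u_\ell}{\sqrt{\ell(\ell+2)}}, & u_\ell&=\mathrm{Re}\langle e_\ell,\tfrac32|AP_+|M\!\uparrow\rangle .
\end{aligned}\tag{B.3}
$$
The third equation holds for $\ell\ge1$.

We eliminate $c_\ell$ and put $b_\ell=(2\ell+3)a_\ell/[(\ell+1)(\ell+2)]$, with $b_{-1}=0$. This gives
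$$
\tfrac12\big[(\ell+2)b_\ell+\ell\,b_{\ell-1}\big]=w_\ell^e+z_\ell+\frac{v_\ell}{2(\ell+1)}\qquad(\ell\ge0), \tag{B.4}
$$
$$
b_\ell-b_{\ell-1}=\frac{u_\ell}{\sqrt{\ell(\ell+2)}}+\frac{v_\ell}{\ell+1}\qquad(\ell\ge1). \tag{B.5}
$$
As in §3, these equations and assumption 3 imply $b_\ell\to0$. Taking Eq. (B.4) at $\ell=0$, where $w_0^e=w_0$, and summing Eq. (B.5), we find
$$
\sum_nh_n^2\,\Delta m_n=-z_0-\tfrac12v_0-\sum_{\ell\ge1}\Big[\frac{u_\ell}{\sqrt{\ell(\ell+2)}}+\frac{v_\ell}{\ell+1}\Big]. \tag{B.6}
$$

To bound the right-hand side, write $P_z|M\!\uparrow\rangle=|\alpha,\frac12\rangle+|\beta,\frac12\rangle$. The multiplets $\alpha$ and $\beta$ have spins $\frac12$ and $\frac32$, and norms $\kappa_{1/2}$ and $\kappa_{3/2}$. The Wigner–Eckart theorem gives
$$
P_+|M\!\downarrow\rangle=2|\alpha,\tfrac12\rangle-|\beta,\tfrac12\rangle,\qquad P_+|M\!\uparrow\rangle=-\sqrt3\,|\beta,\tfrac32\rangle .
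$$
Therefore $z_0+\frac12v_0=\mathrm{Re}\langle e_0,\frac12|A|y\rangle$, where
$$|y\rangle=2|\alpha,\tfrac12\rangle+\tfrac12|\beta,\tfrac12\rangle .$$
This vector has norm $C_1$ and is orthogonal to $|M\!\uparrow\rangle$. The three contributions to Eq. (B.6) are bounded as follows.

- The part of $A|e_0,\frac12\rangle$ orthogonal to $|M\!\uparrow\rangle$ has norm $\bar h\sqrt{1-\bar h^2}$. So $|z_0+\frac12v_0|\le C_1\bar h\sqrt{1-\bar h^2}$.
- Since $\ell(\ell+2)\ge3$, Eq. (B.2) bounds the $u_\ell$ series by $\kappa_{3/2}\,r$.
- Since $\ell+1\ge2$, it bounds the $v_\ell$ series by $\frac12(4\kappa_{1/2}^2+\kappa_{3/2}^2)^{1/2}\,r$.

Adding the three proves Eq. (4.2).

Finally, we repeat the $\ell=0$ projections of Eq. (B.3) with $\langle X_M\!\uparrow|$ in place of $\langle e_0,\frac12|$. The first equation plus one half of the second is free of $f_0$. With the phase chosen so that $\langle X_M\!\uparrow|A|M\!\uparrow\rangle=h$, it reads
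$$
h\,\Delta m=\tfrac32\langle X_M\!\uparrow|P_z|e_1,\tfrac12\rangle-\langle X_M\!\uparrow|A|y\rangle . \tag{B.7}
$$
The first matrix element is at most $\kappa'_{3/2}\,r$ in modulus, and the second at most $C_1\sqrt{1-h^2}$. Since $r^2\le1-g^2-d^2-h^2$, Eq. (4.6) follows.
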